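# A short construction of chaotic Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin proved that there are an infinite-dimensional Banach algebra $A$ and $a\in A$ such that both $\{ca^n\}$ and $\{(\mathbf 1+a)^na\}$ are dense in $A$. We prove this with one short lemma, using only the maximum principle, Hurwitz's theorem and Lagrange interpolation. In a separate section we use the same method to show that every separable infinite-dimensional Banach space can be made into such an algebra.

## 1. Introduction

All spaces are complex. A Banach algebra $A$ is *chaotic* if there is $a\in A$ for which both sets
$$\{ca^n: c\in\mathbb C,\ n\ge1\}\qquad\text{and}\qquad\{(\mathbf 1+a)^na: n\ge 1\}$$
are dense in $A$. Here $\mathbf 1$ is the unit of the unitalization of $A$.

**Theorem 1** (Shkarin [7, Theorem 1.2]). *There is an infinite-dimensional chaotic Banach algebra. It is commutative, radical and non-unital.*

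**Previous work.** An operator is *hypercyclic* if it has a dense orbit, and *cyclic* if it has an orbit with dense linear span. De la Rosa and Read [4] constructed the first hypercyclic operator $T$ for which $T\oplus T$ is not hypercyclic. Bayart and Matheron [2] found such operators on many classical spaces, including $\ell_2$. Theorem 1 gives one with spectrum $\{1\}$, namely multiplication by $\mathbf 1+a$.

The only proof of Theorem 1 that we know is the original one [7, Sections 3–5], which rests on ten lemmas. It works with quotients of algebras of power series in a growing number of variables. Their norms are controlled by weak-$*$ compactness and by recursive estimates for generalized Vandermonde determinants. Zeros of polynomials are counted by winding-number estimates on a four-piece contour.

**What is new.** We keep Shkarin's plan, which is to build a decreasing sequence of submultiplicative norms on $\mathbb C[z]$. Each norm makes one more polynomial small, while the norm of $z$ stays bounded below. We also keep his insight that the relevant polynomials have many zeros near the origin. Two new devices replace all the machinery listed above.

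* Each new norm is the maximum of a supremum norm on a small disc and the quotient of the previous norm by a finite set of interpolation conditions. The lower bound for the norm of $z$ is then a one-line estimate.
* The substitution $z=w/n$ supplies the zeros for both density requirements at once.

Section 2 is the complete proof of Theorem 1. It uses nothing from [7].

The construction is explicit enough to give a stronger result, which we prove afterwards in Section 3.

**Theorem 2.** *Every separable infinite-dimensional Banach space $X$, with its given norm, admits a multiplication that makes it a chaotic Banach algebra. Moreover, $X$ supports a hypercyclic operator $T$ such that $T-I$ is compact, $\sigma(T)=\{1\}$, and $T\oplus T$ is not cyclic.*

This answers Questions 6.1 and 6.3 of [7], and the question of Bayart and Matheron recorded there as Question 6.4. We know of no earlier solution.

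## 2. Proof of Theorem 1

Let $P=\mathbb C[z]$ and $P_0=zP$, and write $|f|_r=\max_{|z|\le r}|f(z)|$. If $f\in P$ has $m$ distinct zeros $\lambda_1,\dots,\lambda_m$ in the disc $|z|\le r$, then
$$|f|_r\le 2^{-m}|f|_{5r}.\tag{1}$$
Indeed, write $f=u\prod_i(z-\lambda_i)$. Each factor $z-\lambda_i$ has modulus at most $2r$ for $|z|\le r$, and at least $4r$ for $|z|=5r$. By the maximum principle, $|f|_r\le(2r)^m|u|_{5r}\le(2r)^m(4r)^{-m}|f|_{5r}$.

Call a norm on $P$ *admissible* if it has the form
$$\|f\|=\max\{N(f),\,|f|_{5r}\},$$
where $r>0$ and $N$ is a submultiplicative seminorm such that, for some constant $C$,
$$N(z)>1\qquad\text{and}\qquad N(f)\le C|f|_r\quad(f\in P).$$
Admissible norms are submultiplicative. The norm $|\cdot|_{10}$ is admissible: take $r=2$ and $N=|\cdot|_2$.

**Lemma.** *Let $\|\cdot\|$ be admissible, let $q\in P$ with $q(0)\neq0$, and let $\varepsilon>0$. Prescribe one of the two forms $cz^m$ and $(1+z)^n$, where $c\in\mathbb C$ and $m,n\ge1$. Then there are a polynomial $h$ of that form and an admissible norm $\|\cdot\|'\le\|\cdot\|$ such that $\|zh-zq\|'<\varepsilon$.*

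**Proof.** *Step 1: choice of $m$.* Fix $t$ with $1<t<N(z)$, and then $m\geq1$ so large that
$$t+2^{-m}C(t+5r)<N(z).\tag{2}$$
If $g\in P$ agrees with the polynomial $z$ at $m$ distinct points of the disc $|z|\le r$, then $\|g\|>t$. For if $\|g\|\le t$, then (1) gives
$$N(z)\le N(g)+C|z-g|_r\le t+2^{-m}C|z-g|_{5r}\le t+2^{-m}C(t+5r),$$
contrary to (2).

*Step 2: choice of $h$.* Put $h_n=(nz)^m$ or $h_n=(1+z)^n$, according to the prescribed form. As $n\to\infty$, the functions
$$F_n(w)=h_n(w/n)-q(w/n)$$
converge locally uniformly to $w^m-q(0)$ or to $e^w-q(0)$, respectively. Since $q(0)\ne0$, the limit has $m$ distinct zeros $w_1,\dots,w_m$ in some disc $|w|<R$. By Hurwitz's theorem, for large $n$ the function $F_n$ has zeros $w_{1,n},\dots,w_{m,n}$ with $w_{i,n}\to w_i$.

Put $r'=R/n$. For large $n$, the set $Z=\{w_{1,n}/n,\dots,w_{m,n}/n\}$ consists of $m$ distinct zeros of $h_n-q$ in the disc $|z|\le r'$. Also
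$$|z(h_n-q)|_{5r'}\le\frac{5R}{n}\,|F_n|_{5R}\longrightarrow0 .$$
Fix $n$ so large that, in addition, this quantity is less than $\varepsilon$ and $r'\le r$. Let $h=h_n$.

*Step 3: the new norm.* Define
$$N'(f)=\inf\{\|g\|: g\in P,\ g=f\text{ on }Z\},\qquad \|f\|'=\max\{N'(f),\,|f|_{5r'}\}.$$
The seminorm $N'$ is submultiplicative, because it is the quotient of $\|\cdot\|$ by the ideal of polynomials vanishing on $Z$. By Step 1, $N'(z)\ge t>1$. Let $\ell_\lambda$ $(\lambda\in Z)$ be the Lagrange basis polynomials for $Z$. Taking $g=\sum_\lambda f(\lambda)\ell_\lambda$ gives
$$N'(f)\le C'|f|_{r'},\qquad\text{where } C'=\sum_{\lambda\in Z}\|\ell_\lambda\|.$$
So $\|\cdot\|'$ is admissible. Since $N'\le\|\cdot\|$ and $r'\le r$, we have $\|\cdot\|'\le\|\cdot\|$. Finally, $z(h-q)$ vanishes on $Z$, so $\|z(h-q)\|'=|z(h-q)|_{5r'}<\varepsilon$. ∎

**Proof of Theorem 1.** Let $\mathcal Q$ be the countable set of polynomials $q$ with coefficients in $\mathbb Q+i\mathbb Q$ and $q(0)\ne0$. By approximating coefficients, we see that $z\mathcal Q$ is dense in $P_0$ for every seminorm. List the pairs consisting of some $q\in\mathcal Q$ and one of the two forms, so that each pair occurs infinitely often.

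Start with $\|\cdot\|_0=|\cdot|_{10}$. At stage $k\geq1$, apply the Lemma to $\|\cdot\|_{k-1}$ and the $k$-th pair, with $\varepsilon=1/k$, to obtain $\|\cdot\|_k$. These norms decrease to a submultiplicative seminorm $\pi$ with $\pi(z)\ge1$. By construction, each element of $z\mathcal Q$ is a $\pi$-limit of polynomials $cz^{m+1}$, and also of polynomials $z(1+z)^n$.

Let $A$ be the completion of $P_0/\{f\in P_0:\pi(f)=0\}$ with respect to $\pi$, and let $a$ be the class of $z$. Then $A$ is a commutative Banach algebra, $a\neq0$, and both $\{ca^n\}$ and $\{(\mathbf 1+a)^na\}$ are dense in $A$.

Let $M_a$ denote multiplication by $a$. Its adjoint has no eigenvector. Indeed, if $M_a^*\varphi=\mu\varphi$ with $\varphi\neq0$, then the geometric progression
$$\varphi\big((\mathbf 1+a)^na\big)=(1+\mu)^n\varphi(a)$$
would be dense in $\mathbb C$, which is impossible. Since $A\neq\{0\}$, it follows that $A$ is infinite-dimensional. A character of $A$ would also be such an eigenvector. So $A$ has no characters, and is therefore radical and non-unital. ∎

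## 3. An extension to arbitrary Banach spaces

This section proves Theorem 2 and is not needed for Theorem 1. We first construct a Hilbert space example with a trace class multiplication operator, and then transfer it to $X$.

We use two standard tools.

**Biorthogonal systems** (Ovsepian and Pełczyński [5]). Every separable infinite-dimensional Banach space $X$ has bounded sequences $(x_j)$ in $X$ and $(x_j^*)$ in $X^*$ such that $x_i^*(x_j)=\delta_{ij}$ and the $x_j$ span a dense subspace.

**Singular numbers** (see [6]). For a bounded operator $T$ on a Hilbert space,
$$s_j(T)=\inf_{\operatorname{rank}F<j}\|T-F\|=\sup_{\dim E=j}\ \min_{x\in E,\ \|x\|=1}\|Tx\|,$$
where an empty supremum is $0$. The operator is of trace class if $\sum_j s_j(T)<\infty$. By the first formula, $s_j$ does not increase on passing to a closed invariant subspace, or to the quotient by one, since both operations are compressions. The same formula gives $s_j(T\oplus S)\le\max\{s_j(T),\|S\|\}$.

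**Proposition.** *There are an infinite-dimensional commutative Banach algebra $B$, whose norm is a Hilbert space norm, and $b\in B$ such that $M_b$ is of trace class and both sets*
$$\{cb^{3m+1}:c\in\mathbb C,\ m\ge1\},\qquad\{(\mathbf 1+b^3)^nb:n\ge1\}$$
*are dense in $B$.*

**Proof.** *(a) A Hilbertian substitute for $|\cdot|_r$.* For $f=\sum_{j\ge1}f_jz^j\in P_0$, put
$$[f]_r=4\Big(\sum_j j^2|f_j|^2r^{2j}\Big)^{1/2}.$$
This is four times the quadratic mean of $zf'(z)$ on the circle $|z|=r$. The Cauchy–Schwarz inequality gives $|f|_r\le\frac12[f]_r$, so $[\cdot]_r$ is submultiplicative by the Leibniz rule. From the definition,
$$[zf]_r\le2r[f]_r,\qquad [f]_s\le (s/r)[f]_r\quad(0<s\le r).\tag{3}$$

*(b) Choice of parameters.* Run the construction of Section 2 with $h_n=(nz)^{3m}$ or $h_n=(1+z^3)^{n^3}$. The limits in Step 2 become $w^{3m}-q(0)$ and $e^{w^3}-q(0)$. Each has at least $m$ distinct zeros, so the proof is unchanged.

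Denote the objects $m$, $Z$, $r'$ and $z(h-q)$ of stage $k$ by $m_k$, $Z_k$, $r_k$ and $\xi_k$. Put $r_0=2$, and abbreviate $[f]_{5r_k}$ to $[f]_{(k)}$. We claim that we can arrange
$$r_k\le \tfrac12r_{k-1},\qquad[\xi_k]_{(k)}\le 1/k,\qquad m_{k+1}>m_k,\qquad m_{k+1}r_k\le2^{-k}.\tag{4}$$

At stage $k$, the numbers $t$, $m=m_k$ and $R$ are fixed before $n$. As $n\to\infty$, we have $r_k=R/n\to0$ and $[\xi_k]_{(k)}=n^{-1}[wF_n(w)]_{5R}\to0$. This gives the first two conditions.

Since the $w_i$ are distinct, the distances between points of $Z_k$ are bounded below by a positive constant times $1/n$. The Lagrange polynomials therefore have degree $m-1$ and coefficients $O(n^{m-1})$, so $C'=O(n^{m-1})$. At the next stage use $t'=(1+t)/2$ in place of $t$. Because $N'(z)\ge t$, condition (2) for that stage holds as soon as
$$2^{-m_{k+1}}C'(t'+5r_k)<t-t'.$$
We can thus choose $m_{k+1}>m_k$ with $m_{k+1}=O(\log n)$. Then $m_{k+1}r_k=O(n^{-1}\log n)$, and (4) holds when $n$ is large.

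*(c) The algebra.* On $P_0$ define $H_0=[\cdot]_{(0)}$ and, for $k\geq 1$,
$$Q_k(f)=\inf\{H_{k-1}(g):g\in P_0,\ g=f\text{ on }Z_k\},\qquad H_k(f)^2=Q_k(f)^2+[f]_{(k)}^2 .$$
By induction, each $H_k$ is a submultiplicative norm that comes from an inner product, and $H_k\ge\|\cdot\|_k$ on $P_0$.

We have $Q_k\le H_{k-1}$, and $[f]_{(k)}\le\frac12[f]_{(k-1)}$ by (3) and (4). Hence $H_k(f)^2+[f]_{(k)}^2$ decreases with $k$, and $[f]_{(k)}\to0$. So $H=\lim_k H_k$ exists and is a submultiplicative Hilbertian seminorm. It satisfies $H(z)\ge1$. Since $Q_k(\xi_k)=0$, it also satisfies $H(\xi_k)\le\sqrt2/k$.

Let $B$ be the completion of $P_0/\ker H$, and let $b$ be the class of $z$. Exactly as in Section 2, the two required sets are dense and $M_b^*$ has no eigenvector. In particular, $B$ is infinite-dimensional.

*(d) Trace class.* Let $T_k$ be multiplication by $z$ on the completion of $(P_0,H_k)$. By the definition of $H_k$, it is unitarily equivalent to a restriction of $\widetilde T_{k-1}\oplus S_k$. Here $\widetilde T_{k-1}$ is a quotient of $T_{k-1}$ acting on a space of dimension at most $m_k$, and $S_k$ is multiplication by $z$ on the completion of $(P_0,[\cdot]_{(k)})$. By (3), $\|S_k\|\le10r_k$.

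Let $j>m_k$. Then $s_j(T_k)\le10r_k$, and by induction $s_j(T_l)\le10r_k$ for all $l\ge k$.

It follows that $s_j(M_b)\le10r_k$. Otherwise, since the image of $P_0$ is dense in $B$, the Hermitian form $H(zf)^2-(10r_k)^2H(f)^2$ would be positive definite on some $j$-dimensional subspace of $P_0$. The same would then hold with $H_l$ in place of $H$ for large $l$, giving $s_j(T_l)>10r_k$. Consequently, by (4),
$$\sum_{j>m_1}s_j(M_b)\le\sum_{k\ge1}10\,m_{k+1}r_k<\infty.\qquad∎$$

**Proof of Theorem 2.** We transfer the example to $X$ through a biorthogonal system, an idea used for hypercyclic operators by Ansari [1] and Bernal-González [3].

Take $B$ and $b$ from the Proposition. The operator $M_b$ has dense range, and hence infinite rank. It has a Schmidt expansion
$$bu=\sum_{j\ge1}s_j\langle u,e_j\rangle e_j'\qquad(u\in B),$$
where $(e_j)$ and $(e'_j)$ are orthonormal, $s_j>0$ and $\sum s_j<\infty$. With $(x_j)$ and $(x_j^*)$ as above, define $U:B\to X$ and $V:X\to B$ by
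$$Uu=\sum_j\sqrt{s_j}\,\langle u,e_j\rangle x_j,\qquad Vx=\sum_j\sqrt{s_j}\,x_j^*(x)e_j'.$$
Both series converge in operator norm, the first by Cauchy–Schwarz and the second by orthogonality. So $U$ and $V$ are compact. Moreover $VU=M_b$, and $U$ has dense range because $Ue_j=\sqrt{s_j}\,x_j$. Replacing $(U,V)$ by $(\lambda U,\lambda^{-1}V)$ with $\lambda$ large, we may assume that $\|U\|\,\|V\|^2\le1$.

Define a product on $X$ by
$$x*y=U(Vx\cdot Vy).$$
It is commutative and satisfies $\|x*y\|\le\|x\|\|y\|$. It is associative because $(x*y)*w=U(b\cdot Vx\cdot Vy\cdot Vw)$ is symmetric in $x,y,w$.

Let $a=Ub$. Then $a*Uu=U(b^3u)$ for all $u\in B$. Taking powers in $(X,*)$, we get
$$a^{m+1}=U(b^{3m+1}),\qquad(\mathbf 1+a)^n*a=U\big((\mathbf 1+b^3)^nb\big).$$
Since $U$ is continuous and has dense range, $(X,*)$ is chaotic.

Put $Tx=x+a*x$. Then $T$ is hypercyclic, and $T-I$ is compact because it factors through $U$. As in Section 2, the algebra $(X,*)$ is radical, so $\sigma(T)=\{1\}$.

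For the last assertion we repeat the argument of [7, Proposition 1.4]. Suppose that $(u,v)$ is a cyclic vector for $T\oplus T$. The continuous linear map $(x,y)\mapsto v*x-u*y$ vanishes on its orbit, and hence everywhere. So $u*X=v*X=\{0\}$, which gives $Tu=u$ and $Tv=v$. The orbit of $(u,v)$ is then a single point, a contradiction. ∎
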